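\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Zco}{Z^{\mathrm{co}}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\size}{\operatorname{size}}

\title{Zero-free sectors for hypergraph colorings up to the optimal number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the Lee--Yang zero-free sector for $q$-colorings of $k$-uniform hypergraphs with maximum degree $\Delta$. Let $k\ge2$ and $Q=(10^5\Delta)^{1/\lceil k/2\rceil}$. If $q\ge Q+2$, the partition function has no zeros in the sector of radius $(q-1)/Q$ and half-angle $1/(11k)$, and none in a disk of radius $\Omega(q/\Delta)$ around the origin. Liu and Yu had obtained a strip of width $1/(16\Delta^2k^5)$ around $[0,1]$, assuming $k\ge50$ and $q\ge700\Delta^{5/(k-10)}$. We construct zeros showing that our number of colors, radius and angle are all of the right order. In particular, the threshold exponent is $1/\lceil k/2\rceil$ for even and odd $k$ alike. As a consequence, color classes satisfy a Berry--Esseen bound that does not depend on $\Delta$.

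The proof is an induction guided by a potential function. It explores constraints by decision trees with real branching weights, and resolves the complex part of the field only inside constraints that have been fully explored.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Lee and Yang~\cite{LY52}, phase transitions have been identified with real points at which complex zeros of partition functions accumulate. A region free of zeros has probabilistic consequences too, such as central limit theorems~\cite{LPRS16,MS19}. Both the size of such a region and the range of parameters in which it exists are therefore of interest.

Hypergraph coloring is a standard test case for the counting and sampling versions of the Lov\'asz local lemma. A $k$-uniform hypergraph of maximum degree $\Delta$ is $q$-colorable once $q\gtrsim\Delta^{1/(k-1)}$, but known counting algorithms need more colors. Following, among others, Guo, Liao, Lu and Zhang~\cite{GLLZ} and Wang and Yin~\cite{WY24}, Liu, Wang, Yin, Zhang and Zhou~\cite{LWYZZ} gave algorithms for all constraint satisfaction problems with $4\e p(D+1)^2\le1$. Here $p$ is the violation probability and $D$ the dependency degree; see also~\cite{Ach26,JMP26}. For colorings this condition reads $\Delta\lesssim q^{(k-1)/2}/k$. In the other direction, Galanis, Guo and Wang~\cite{GGW} proved that counting is hard for even $q,k\ge4$ when $\Delta\gtrsim q^{k/2}$.

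Less is known about zeros. Liu, Wang, Yin and Yu~\cite{LWYY} obtained a zero-free strip for hypergraph independent sets using complex Markov chains. Liu and Yu~\cite{LiuYu} extended that method to colorings with an external field on one color. They showed that for $k\ge50$ and $q\ge700\Delta^{5/(k-10)}$ there is no zero within distance $1/(16\Delta^2k^5)$ of $[0,1]$. For graphs, Shao and Shi~\cite{SS26} recently derived zero-freeness for color fields from coupling independence.

The theorem of Liu and Yu raises two questions. How many colors are really needed? Must the zero-free neighborhood of $\lambda=1$ shrink as $\Delta$ grows? We answer the first up to a constant factor and the second in the negative.

\subsection{Our results}
Let $H=(V,\mathcal E)$ be a $k$-uniform hypergraph. A coloring is \emph{proper} if no edge is monochromatic. For fields $\boldsymbol\lambda=(\lambda_{v,c})_{v\in V,c\in[q]}$ define
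\[
\Zco_H(\boldsymbol\lambda)=\sum_{\sigma\in[q]^V\text{ proper}}\ \prod_{v\in V}\lambda_{v,\sigma_v}.
\]
We write $\Zco_H(\lambda)$ when $\lambda_{v,1}=\lambda$ and all other fields equal $1$. This is the polynomial studied in~\cite{LiuYu}. Throughout,
\[
Q=(10^5\Delta)^{1/\lceil k/2\rceil},\qquad R=(q-1)/Q.
\]

\begin{theorem}[Zero-freeness]\label{thm:main}
Let $k\ge2$, $\Delta\ge1$ and $q\ge Q+2$ be integers. Let $H$ be a $k$-uniform hypergraph with maximum degree at most $\Delta$.
\begin{enumerate}
\item Let $\lambda_0\in[0,R]$. If $|\lambda_{v,1}-\lambda_0|\le\frac{\lambda_0}{11k}$ and $|\lambda_{v,c}-1|\le\frac1{11k}$ for all $v\in V$ and $c\ge2$, then $\Zco_H(\boldsymbol\lambda)\neq0$. In particular,
\[
\Zco_H(\lambda)\ne0\qquad\text{whenever}\quad|\lambda|\le R\quad\text{and}\quad|\arg\lambda|\le\frac1{11k}.
\]
\item $\Zco_H(\lambda)\ne0$ whenever $|\lambda|\le10^{-9}q/\Delta$.
\end{enumerate}
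\end{theorem}

Since $R\ge1$, the region contains the disk of radius $1/(11k)$ around $1$, whatever $\Delta$ is. It also contains all points within distance $\gamma$ of $[0,1]$ as long as $12k\gamma\le10^{-9}q/\Delta$. For $k\ge50$ we have $Q\le1.6\Delta^{2/k}$, so Theorem~\ref{thm:main} implies the main theorem of~\cite{LiuYu}. For $q\ge k$ it allows $\Delta$ of order $q^{\lceil k/2\rceil}$. This exceeds the regime $pD^2\lesssim1$ by a factor of order $k\sqrt q$ for even $k$, and of order $kq$ for odd $k$.

Our second result shows that there is little room for improvement. Given $k,q,\Delta$, call $\lambda_0$ a \emph{limit zero} if each of its neighborhoods contains a zero of $\Zco_H$ for some $k$-uniform $H$ with maximum degree at most $\Delta$.

\begin{theorem}[Tightness]\label{thm:tight}
Let $k\ge2$, $s=\lceil k/2\rceil$ and $r=\lfloor k/2\rfloor$.
\begin{enumerate}
\item (Number of colors.) If $q\ge2$ and $\Delta\ge\frac rs\,\e\,q^{s}+14$, then $1$ is a limit zero.
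\item (Radius.) If $q\ge Q+2$ and $\Delta\ge10^6\,2^s$, then $2\cdot10^{11/s}R$ is a limit zero.
\item (Angle and disk.) Fix $k\ge3$, let $q\to\infty$ and put $\Delta=\lfloor10^{-5}(q-2)^s\rfloor$. There are $k$-uniform hypergraphs of maximum degree $\Delta$ with a zero at $\e^{i\pi/(2s-2)}+o(1)$. If $y\le\sqrt q$ and $y/\log q\to\infty$, there are also such hypergraphs with a zero at $(i+o(1))\,yq/\Delta$.
\end{enumerate}
\end{theorem}

Thus the number of colors needed for zero-freeness near $\lambda=1$ is $\Delta^{1/\lceil k/2\rceil}$, up to a factor $1+O(1/k)$ and an additive constant. For $q\ge k$ the critical degree is $\Theta(q^{\lceil k/2\rceil})$, with absolute constants. We do not determine the leading constant. Part (1) shows that for odd $k$ it is smaller than $\e$, the value suggested by the hard-core model. For the disk around the origin a logarithmic gap remains.

The wider region also strengthens the central limit theorem of~\cite{LiuYu}, whose error term is $O_{q,\Delta,k}(\log n/\sqrt n)$.

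\begin{theorem}[Berry--Esseen bound]\label{thm:clt}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and $q\ge(C\Delta)^{1/\lceil k/2\rceil}+2$. Let $X$ count the vertices of color $1$ in a uniformly random proper coloring of an $n$-vertex $k$-uniform hypergraph with maximum degree at most $\Delta$. Then its variance $\bar\sigma^2$ lies in $[n/(2q),2n/q]$, and for a standard Gaussian $\mathcal Z$,
\[
\sup_{t\in\mathbb R}\bigl|\Pr[(X-n/q)/\bar\sigma\le t]-\Pr[\mathcal Z\le t]\bigr|\le Ck\sqrt{q/n}.
\]
\end{theorem}

\subsection{Technical overview}
For this discussion let $k=2s-1$ and $\Delta=bq^s$, where $b$ is a small constant, and let $\lambda$ be close to $1$.

\subsubsection{Self-reduction with a one-sided bound}
We split each edge into $q$ \emph{atoms}, one for each color, and add them one at a time. This is the constraint-wise self-reduction of~\cite{LWYY,LiuYu}; inductions of this kind are classical for the local lemma~\cite{ScottSokal}. To measure the effect of an atom we pin its edge, which shortens the neighboring atoms. The partition function of a pinned instance may vanish, so we never divide by it. We bound it from above by $\e^{\Psi}$ times the partition function of the instance with the shortened atoms deleted, for an explicit potential $\Psi$. The $2$-tree expansion of~\cite{LWYZZ} also returns to sub-instances of the original problem. It does so by inclusion--exclusion, which charges about $\Delta^2$ for each violated constraint.

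\subsubsection{Short atoms pay for their own exploration}
The shortened atoms at a vertex that still have $s$ or more free vertices have total probability at most $b$. Inclusion--exclusion removes them cheaply. Atoms with $s-1$ free vertices may have total probability $bq$, and there inclusion--exclusion fails. Instead we query the vertices of such an atom, as in the canonical decision tree used to prove H\aa stad's switching lemma~\cite{Has86}. With probability $q^{-(s-1)}$ the atom is violated and the branch disappears. Asking whether a vertex has one given color costs only $O(\Delta q^{-k})=O(bq^{-(s-1)})$, so the gain exceeds the cost.

Revealing the whole color would cost $q$ times more. The first vertex therefore receives only yes/no questions, and a signed identity restores its list of colors after a negative answer. Color $1$ may be much rarer than the others and needs a separate query, in which the interaction with other colors enters only at second order.

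\subsubsection{Soft pinning}
If $\arg\lambda=\theta$, the triangle inequality loses about $\theta^2/q$ at each query. This would force $\theta$ to decay polynomially with $\Delta$. To avoid the loss, we give each vertex a color drawn from a real distribution, together with a complex coin that decides whether the color is active. Queries reveal colors and leave the coins unresolved. We resolve coins only in an atom that is being removed by inclusion--exclusion or has no free vertex left. An atom has at most $k$ coins, so $\theta$ can be of order $1/k$. The device is in the spirit of random restrictions~\cite{LMN93}.

\section{Preliminaries}

\subsection{Instances}
Fix a $k$-uniform hypergraph $H=(V,\mathcal E)$ of maximum degree at most $\Delta$, a complex number $z$ with $|z|<1$, and complex \emph{multipliers} $\alpha_{v,c}$ for $v\in V$ and $c\in[q]$. Define two \emph{base laws} on $[q]$ by
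\[
\nu(1)=z,\quad\nu'(1)=0,\qquad\nu(c)=\frac{1-z}{q-1},\quad\nu'(c)=\frac1{q-1}\quad(c\ge2).
\]
Add a dummy value $0$, write $\delta_c$ for the point mass at $c$, and put
\[
\chi_{v,c}=\alpha_{v,c}\delta_c+(1-\alpha_{v,c})\delta_0 .
\]
A vertex $v$ is in one of the following \emph{states}. Each determines a complex measure $\mu_v$ of total mass $1$ on $\{0,\dots,q\}$.
\begin{itemize}
\item \emph{Free} with base $\nu_v\in\{\nu,\nu'\}$. Then $\mu_v=\sum_{c\in[q]}\nu_v(c)\chi_{v,c}$.
\item \emph{Softly pinned} to $c\in[q]$. Then $\mu_v=\chi_{v,c}$.
\item \emph{Firmly pinned} to $c\in\{0,\dots,q\}$. Then $\mu_v=\delta_c$.
\end{itemize}
An \emph{atom} is a pair $a=(e,c)$ with $e\in\mathcal E$ and $c\in[q]$. It is violated if every vertex of $e$ takes the value $c$. It is \emph{live} if no vertex of $e$ is pinned to another value and, in case $c=1$, no vertex of $e$ is free with base $\nu'$.

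\begin{definition}[Instance]
An \emph{instance} $\Phi$ is a choice of states together with a set of live atoms. Its partition function is
\[
Z(\Phi)=\sum_{\sigma\in\{0,\dots,q\}^V}\mathbf 1[\sigma\text{ violates no atom of }\Phi]\prod_{v\in V}\mu_v(\sigma_v).
\]
\end{definition}

Whenever we change a state, we discard the atoms that stop being live. This does not affect the sum. The state of a vertex lying in no atom is irrelevant to $Z$.

Let $|a|$ be the number of free vertices of $a$. The atom is \emph{intact} if $|a|=k$ and \emph{shortened} otherwise. An edge with a pinned vertex carries at most one live atom. Hence a vertex lies in at most $\Delta$ shortened atoms, and in at most $\Delta$ atoms of each color. We write $\Phi^\circ$ for $\Phi$ with its shortened atoms deleted, and call $\Phi$ intact if $\Phi=\Phi^\circ$. Finally, $\size(\Phi)=\sum_{a\in\Phi}(1+|a|)$.

\subsection{Three identities}
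For a free vertex $v$, let $\Phi^{v\to c}$ be obtained by softly pinning $v$ to $c$. If $v$ has base $\nu$, let $\Phi^{v\ne1}$ be obtained by changing its base to $\nu'$. For a live atom $a=(e,c)$ not in $\Phi$, let $\Phi^a$ be obtained by firmly pinning all of $e$ to $c$, and put $\mu(a)=\prod_{v\in e}\mu_v(c)$. By linearity,
\begin{align}
Z(\Phi)&=\sum_{c\in[q]}\nu_v(c)\,Z(\Phi^{v\to c}),\label{eq:full}\\
Z(\Phi)&=z\,Z(\Phi^{v\to1})+(1-z)\,Z(\Phi^{v\ne1})\qquad\text{if }\nu_v=\nu,\label{eq:special}\\
Z(\Phi+a)&=Z(\Phi)-\mu(a)\,Z(\Phi^a).\label{eq:delete}
\end{align}

\subsection{Classical tools}
We use two facts from complex analysis~\cite{Conway} and one from probability~\cite{Feller}.
\begin{itemize}
\item (Schottky.) Holomorphic functions on a disk that omit $0$ and $1$, and are uniformly bounded at the center, are uniformly bounded on each smaller concentric disk.
\item (Harnack.) A sequence of harmonic functions on a disk that is uniformly bounded above, and bounded at one point, has a subsequence converging locally uniformly to a harmonic function.
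\item (Esseen.) A centered random variable with characteristic function $\varphi$ has Kolmogorov distance $O\bigl(T^{-1}+\int_{-T}^T|\varphi(t)-\e^{-t^2/2}|\,|t|^{-1}dt\bigr)$ from the standard Gaussian, for every $T>0$.
\end{itemize}

\section{Zero-freeness via a potential function}\label{sec:framework}

Put $p_1=|z|$, $\kappa=1-|z|$, and $p_c=p_2=\max\{1,|1-z|\}/(q-1)$ for $c\ge2$. Every free vertex satisfies $|\nu_v(c)|\le p_c$ for all $c$, and $|\nu_v(c)|\ge\kappa p_2$ for $c\ge2$. In this section $s$ is a parameter, which may be smaller than $\lceil k/2\rceil$.

\begin{condition}\label{cond}
There are an integer $s\ge1$ and a real $p>0$ such that, with $\rho=(1+1/s)p$ and $\beta=10^{-3}\kappa^s$:
\begin{enumerate}
\item $k\ge\max\{2,2s-1\}$, $\ \max\{p_1,p_2\}\le p$, and $\rho\le1/2$;
\item $40\Delta p^s\le\beta$;
\item either $z$ is real and nonnegative, or $2|z|\le\beta p^s$;
\item $|\alpha_{v,c}-1|\le1/(5k)$ for all $v$ and $c$.
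\end{enumerate}
\end{condition}

Set $\varepsilon=0$ if $z\ge0$ and $\varepsilon=2|z|$ otherwise. Then $\sum_c|\nu_v(c)|\le1+\varepsilon$ and $\varepsilon\le\beta p^s$.

\begin{definition}[Weights and potential]
Let $s_c\le s$ be the least positive integer with $p_c^{s_c}\le p^s$. An atom $a$ of color $c$ is \emph{heavy} if $|a|<s_c$ and \emph{light} otherwise. A light atom has \emph{level} and \emph{weight}
\[
y(a)=\frac{p_c^{s_c}}{p^s}\,\rho^{|a|-s_c}\in[0,1],\qquad w(a)=\frac\beta\Delta\,y(a)\bigl(2-y(a)\bigr).
\]
Heavy atoms have weight $0$. Define
\[
\Psi(\Phi)=\sum_{a\in\Phi\text{ shortened}}w(a),\qquad B(\Phi)=\e^{\Psi(\Phi)}|Z(\Phi^\circ)|,\qquad\gap(\Phi)=B(\Phi)-|Z(\Phi)|.
\]
\end{definition}

Intact atoms are light. Every light atom satisfies $\frac\beta\Delta y(a)\le w(a)\le\frac\beta\Delta\min\{1,2y(a)\}$.

\begin{theorem}\label{thm:framework}
Assume Condition~\ref{cond}. For every instance $\Phi$:
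\begin{enumerate}
\item[(P)] $|Z(\Phi)|\le B(\Phi)$, that is, $\gap(\Phi)\ge0$.
\item[(Q)] If $\Phi$ is intact, then $Z(\Phi)\ne0$, and $|Z(\Phi)-Z(\Phi-a)|\le\frac{w(a)}{10}|Z(\Phi-a)|$ for each $a\in\Phi$.
\end{enumerate}
\end{theorem}

We first record some numerical estimates. Let $\eta_c=2\beta p_c^{s_c}p^{-s}\rho^{k-s_c}$. This bounds the total weight of the intact atoms of color $c$ at one vertex. Put $\xi=\varepsilon+\sum_{c\in[q]}\eta_c$.

\begin{lemma}\label{lem:num}
Under Condition~\ref{cond}:
\begin{enumerate}
\item intact atoms have level at most $\rho^{k-s}\le\rho^{s/2}$;
\item $\eta_c\le6\beta p_c^{s_c-1}$ and $\sum_c\eta_c\le9\beta\rho^{k-s-1}$;
\item $\xi\le10\beta\rho^{\max\{0,s-2\}}\le20\beta/s$, and $\e^\xi p\le\rho$;
\item if $s_2\ge2$, then $p_2\xi\le12\beta p_2^{s_2-1}$;
\item if $s_1\ge2$, then $p_1\xi^2\le\beta p_1^{s_1-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
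We use $k-s\ge\max\{1,s-1\}$ and $\rho^s\le\e p^s$. We also use that $p^s<p_c^{s_c-1}$ when $s_c\ge2$. Part (1) is immediate.

We have $\eta_c\le2\e\beta p_c^{s_c}\rho^{k-s-s_c}$. Since $p_c\le\rho$ and $k-s-s_c\ge-1$, this is at most $2\e\beta p_c^{s_c-1}$. It is also at most $2\e\beta p_c\rho^{k-s-1}$, and $\sum_cp_c\le3/2$. This gives (2), and (3) follows.

For (4), note that $p_2\varepsilon\le\beta p^s/2$, that $p_2\eta_1\le2\beta\rho^{k-s+1}\le2\e\beta p^s$, and that $(q-1)p_2\eta_2\le1.01\cdot2\e\beta p_2^{s_2-1}$. Add these three bounds.

For (5), if $s_1=2$, use $\xi^2\le100\beta^2\le\beta$. If $s_1\ge3$, then $s\ge3$, and $p_1\xi^2\le100\beta^2\rho^{2s-3}\le100\e\beta^2p^s\le\beta p^s$.
\end{proof}

We prove Theorem~\ref{thm:framework} by induction on size. \emph{For the rest of this section, fix $\Phi$ and assume the theorem for all smaller instances.} Call $\Theta$ \emph{eligible} if $\size(\Theta)\le\size(\Phi)$ and $\size(\Theta^\circ)<\size(\Phi)$. Every instance smaller than $\Phi$ is eligible, and so is $\Phi$ unless it is intact. Pinning vertices and deleting atoms preserve eligibility.

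Let $\mathcal D$ be a set of intact atoms of an eligible $\Theta$. Repeated use of (Q) gives
\begin{equation}\label{eq:ratio}
Z(\Theta^\circ-\mathcal D)=\e^\zeta Z(\Theta^\circ)\ne0,\qquad\text{where }|\zeta|\le\frac18\sum_{a\in\mathcal D}w(a).
\end{equation}
So $|\zeta|\le\xi/8$ if the atoms of $\mathcal D$ share a vertex, and $|\zeta|\le\eta_c/8$ if in addition they all have color $c$.

\subsection{Pinning and deletion}
A shortened light atom is \emph{medium} if its level is at least $\rho^{s/2}$. An instance is \emph{clean} if each free vertex lies in at most $30\Delta/s$ medium atoms. Deleting atoms preserves cleanness.

\begin{lemma}[Pinning]\label{lem:pin}
Let $\Theta$ be eligible and clean. Let $\Theta'$ be obtained by pinning a set $S$ of free vertices, softly or firmly, to one color $c$. Then $|\log(B(\Theta')/B(\Theta))|\le|S|/(20s)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:ratio} and Lemma~\ref{lem:num}(3), $\log|Z(\Theta^\circ)|$ changes by at most $2.5\beta|S|/s$.

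Only edges meeting $S$ change their contribution to $\Psi$. Each does so through a single atom, namely its shortened atom or its intact atom of color $c$. Heavy atoms contribute nothing before or after. At most $30\Delta|S|/s$ medium atoms meet $S$, and together they change $\Psi$ by at most $30\beta|S|/s$.

Any other atom has level at most $\rho^{s/2}$. If it has $i\ge1$ vertices in $S$, its contributions before and after both lie between $0$ and
\[
\frac\beta\Delta\min\{1,2^{1+i-s/2}\}\le\frac\beta\Delta\cdot\frac{8i}s .
\]
The inequality is clear for $i\ge s/8$. Otherwise it follows from $2^{1-3s/8}\le8/s$. The values of $i$ sum to at most $\Delta|S|$, so these atoms account for at most $8\beta|S|/s$. Finally, $40.5\beta\le1/20$.
\end{proof}

\begin{lemma}[Deleting a light atom]\label{lem:del}
Let $\Theta$ be clean and smaller than $\Phi$. If $a\notin\Theta$ is live and light, then
\[
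|Z(\Theta+a)-Z(\Theta)|\le\frac{w(a)}{10}B(\Theta).
\]
\end{lemma}
\begin{proof}
Let $c$ be the color of $a$. Since $2\le(1+1/s)^s\le\e$,
\[
|\mu(a)|\le\e^{1/5}p_c^{|a|}\le\e^{1/5}p^sy(a)(1+1/s)^{s_c-|a|}\le4p^sy(a)\,2^{-|a|/s}.
\]
Making a soft pin firm does not change $B$. Hence (P) and Lemma~\ref{lem:pin} give $|Z(\Theta^a)|\le B(\Theta^a)\le2^{|a|/s}B(\Theta)$. By Condition~\ref{cond}(2), $4p^sy(a)\le w(a)/10$. Now apply~\eqref{eq:delete}.
\end{proof}

The next lemma is the only other place where the multipliers matter.

\begin{lemma}[Exhausted atoms]\label{lem:empty}
If an eligible $\Theta$ has an atom $a$ with $|a|=0$, then $\gap(\Theta)\ge\frac34B(\Theta)$.
\end{lemma}
\begin{proof}
Let $c$ be the color of $a$, and let $u_1,\dots,u_\ell$ be its softly pinned vertices. Form $\Theta_i$ by firmly pinning $u_1,\dots,u_{i-1}$ to $c$ and $u_i$ to $0$. If all the $u_i$ take the value $c$, then $a$ is violated. Therefore
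\[
Z(\Theta)=\sum_{i=1}^\ell\alpha_{u_1,c}\cdots\alpha_{u_{i-1},c}\,(1-\alpha_{u_i,c})\,Z(\Theta_i).
\]
Each $\Theta_i$ has lost $a$ and possibly other shortened atoms. The remaining atoms have the same free vertices as before. By (P), $|Z(\Theta_i)|\le B(\Theta_i)\le B(\Theta)$. The moduli of the coefficients sum to at most $(1+\frac1{5k})^k-1\le\frac14$.
\end{proof}

\subsection{Querying a vertex}
Fix an instance $\Theta$ and a free vertex $v$. Let $m_c$ be the total weight of the shortened atoms of color $c$ at $v$, and let $m=\sum_cm_c\le\beta$. Let $J_c$ be the total weight of the atoms at $v$ in $\Theta^{v\to c}$. Thus $\Psi(\Theta^{v\to c})=\Psi(\Theta)-m+J_c$.

\begin{lemma}\label{lem:mart}
For every color $c$, we have $\rho(\e^{J_c}-1)\le m_c+\eta_c$.
\end{lemma}
\begin{proof}
At most $\Delta$ atoms $a$ of color $c$ contain $v$. Let $u_a/\Delta$ be the weight of $a$ after the pinning. By convexity, $\e^{J_c}-1\le\frac1\Delta\sum_a(\e^{u_a}-1)$. If $u_a>0$, the new level is $y=y(a)/\rho\le1$. Since $4\beta\le1-\rho$,
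\[
\e^{u_a}-1\le u_a(1+u_a)\le\beta y(2-y)(1+2\beta y)\le\beta y(2-\rho y)=\Delta w(a)/\rho .
\]
Sum over $a$. The shortened atoms give at most $m_c$ and the intact ones at most $\eta_c$.
\end{proof}

\begin{lemma}[Full query]\label{lem:full}
Let $\Theta$ be eligible, and let $v$ be a free vertex lying in some atom. Then for every $c\in[q]$,
\[
\gap(\Theta)\ge|\nu_v(c)|\gap(\Theta^{v\to c})-\bigl(\e^{2\xi-m/(s+1)}-1\bigr)B(\Theta).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:mart} and $p/\rho=s/(s+1)$ give $\sum_{c'}|\nu_v(c')|\e^{J_{c'}}\le1+\xi+\frac s{s+1}m$. With~\eqref{eq:ratio} this yields
\[
\sum_{c'}|\nu_v(c')|\,B(\Theta^{v\to c'})\le\e^{2\xi-m/(s+1)}B(\Theta).
\]
Each $\Theta^{v\to c'}$ is smaller than $\Phi$, so its gap is nonnegative. The claim follows from~\eqref{eq:full}.
\end{proof}

\begin{lemma}[Query for color $1$]\label{lem:special}
Suppose $s_1\ge2$. Let $\Theta$ be eligible, and let $v$ be a free vertex lying in an atom of color $1$. Then
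\[
\gap(\Theta)\ge p_1\gap(\Theta^{v\to1})-10\beta p_1^{s_1-1}B(\Theta).
\]
\end{lemma}
\begin{proof}
Here $p_1>p^s$, so $z=p_1$ by Condition~\ref{cond}(3). The vertex $v$ has base $\nu$ because its atom is live. Let $\Gamma$ be $\Theta^\circ$ without the atoms of color $1$ at $v$. Applying~\eqref{eq:special} to $\Gamma$ shows that
\[
z\,Z\bigl((\Theta^{v\to1})^\circ\bigr)=\omega\,Z(\Gamma),\qquad(1-z)\,Z\bigl((\Theta^{v\ne1})^\circ\bigr)=(1-\omega)Z(\Gamma)
\]
for some $\omega\in\mathbb C$. By~\eqref{eq:ratio}, $\omega=z\e^\zeta$ with $|\zeta|\le\xi/8$, so $|\omega|\le\rho\le1/2$. From $|1-\omega|^2-(1-|\omega|)^2=2(|\omega|-\operatorname{Re}\omega)$ we get
\[
|\omega|+|1-\omega|-1\le2(|\omega|-\operatorname{Re}\omega)=2|\omega|\bigl(1-\cos(\operatorname{Im}\zeta)\bigr)\le p_1\xi^2 .
\]
By Lemma~\ref{lem:mart} and~\eqref{eq:ratio},
\begin{align*}
zB(\Theta^{v\to1})+(1-z)B(\Theta^{v\ne1})&\le|Z(\Gamma)|\,\e^{\Psi(\Theta)-m_1}\bigl(|\omega|\e^{J_1}+|1-\omega|\bigr)\\
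&\le B(\Theta)\,\e^{\eta_1/8-m_1}\bigl(1+p_1\xi^2+m_1+\eta_1\bigr).
\end{align*}
By Lemma~\ref{lem:num}(2) and (5), this is at most $(1+10\beta p_1^{s_1-1})B(\Theta)$. Now apply~\eqref{eq:special} to $\Theta$, and (P) to the smaller instance $\Theta^{v\ne1}$.
\end{proof}

Querying the vertices of a heavy atom one after another produces a gain.

\begin{lemma}[Gain from a heavy atom]\label{lem:gain}
Suppose $\Phi$ is clean and has a heavy atom $a$ of color $c$ with $|a|\ge1$.
\begin{enumerate}
\item If $c=1$, then $\gap(\Phi)\ge0$.
\item If $c\ge2$ and $v$ is a free vertex of $a$, then $|\nu_v(c)|\gap(\Phi^{v\to c})\ge\frac12GB(\Phi)$, where $G=\kappa^sp_2^{s_2-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The instance $\Phi$ is not intact, so it is eligible. List the free vertices of $a$ as $v_1,\dots,v_i$, where $i\le s_c-1$ and, in part (2), $v_1=v$. Let $\Phi_j$ be $\Phi$ with $v_1,\dots,v_j$ softly pinned to $c$, and put $P_j=\prod_{l\le j}|\nu_{v_l}(c)|\le p_c^j$. Lemma~\ref{lem:pin} gives $0.95\le B(\Phi_j)/B(\Phi)\le1.06$. Lemma~\ref{lem:empty} then gives $\gap(\Phi_i)\ge0.7B(\Phi)$.

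For $0\le j<i$ we have
\[
\gap(\Phi_j)\ge|\nu_{v_{j+1}}(c)|\gap(\Phi_{j+1})-\gamma B(\Phi_j).
\]
If $c=1$, this holds with $\gamma=10\beta p_1^{s_1-1}$ by Lemma~\ref{lem:special}. If $c\ge2$, it holds with $\gamma=3\xi$ by Lemma~\ref{lem:full}. Iterating and using $p_c\le1/2$,
\[
P_j\gap(\Phi_j)\ge\bigl(0.7P_i-2.2\,\gamma p_c^j\bigr)B(\Phi).
\]
For (1), take $j=0$ and use $P_i\ge p_1^{s_1-1}$. For (2), take $j=1$. Then $P_i\ge G$, and $6.6\,p_2\xi\le80\beta p_2^{s_2-1}=0.08G$ by Lemma~\ref{lem:num}(4).
\end{proof}

\subsection{Proof of the induction step}
\begin{proof}[Proof of Theorem~\ref{thm:framework}]
If $\Phi$ has no atoms, then $Z(\Phi)=1$. If $\Phi$ is intact, (P) is trivial, and (Q) is Lemma~\ref{lem:del} with $\Theta=\Phi-a$. So assume that $\Phi$ is not intact, and hence is eligible. We must prove (P). By Lemma~\ref{lem:empty} we may assume that every atom has a free vertex. Use the first of the following cases that applies.

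\smallskip\noindent\emph{Case 1: $\Phi$ is not clean.} Some free vertex $v$ lies in more than $30\Delta/s$ medium atoms. This forces $s>30$ and $m\ge30\beta\rho^{s/2}/s$. For such $s$ we have $s(s+1)2^{2-s/2}\le1$, and so
\[
2\xi\le20\beta\rho^{s-2}\le\frac m{s+1}.
\]
Lemma~\ref{lem:full} gives $\gap(\Phi)\ge0$.

\smallskip\noindent\emph{Case 2: there is a heavy atom of color $1$.} Apply Lemma~\ref{lem:gain}(1).

\smallskip\noindent\emph{Case 3: there is a heavy atom of another color.} Then $s_2\ge2$. Let $v$ be a free vertex of that atom, and let $M\subseteq\{2,\dots,q\}$ be the set of colors of the heavy atoms at $v$. Let $\Phi'$ be $\Phi$ without the atoms at $v$ whose color is in $M$. Let $\Phi''$ be $\Phi$ without any atom at $v$. Write $\nu_v(M)=\sum_{c\in M}\nu_v(c)$. Applying~\eqref{eq:full} to $\Phi$ and to $\Phi'$ and subtracting, we get
\begin{equation}\label{eq:color}
Z(\Phi)=\sum_{c\in M}\nu_v(c)Z(\Phi^{v\to c})+\bigl(1-\nu_v(M)\bigr)Z(\Phi')-\nu_v(M)\bigl(Z(\Phi'')-Z(\Phi')\bigr).
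\end{equation}
Put $m'=\sum_{c\notin M}m_c$. We bound the three terms in turn.

First, $B(\Phi^{v\to c})\le\e^{\xi+J_c-m'}B(\Phi')$ by~\eqref{eq:ratio}. So for $c\in M$, Lemma~\ref{lem:gain}(2) gives
\[
|\nu_v(c)Z(\Phi^{v\to c})|\le|\nu_v(c)|\,\e^{\xi+J_c-m'}B(\Phi')-\tfrac12GB(\Phi).
\]
Second, $|Z(\Phi')|\le B(\Phi')$ by (P). Third, the atoms of $\Phi'$ at $v$ are all light, and their total weight is at most $m'+\xi$. Add them to $\Phi''$ one at a time. Every intermediate instance $\Theta$ is clean and has $B(\Theta)\le\e^\xi B(\Phi')$. By Lemma~\ref{lem:del},
\[
|Z(\Phi'')-Z(\Phi')|\le\tfrac1{10}\,\e^\xi(m'+\xi)B(\Phi').
\]
Substituting in~\eqref{eq:color} gives $|Z(\Phi)|\le KB(\Phi')-\frac12|M|GB(\Phi)$, where
\[
K=|1-\nu_v(M)|+\sum_{c\in M}|\nu_v(c)|\,\e^\xi\Bigl(\e^{J_c-m'}+\frac{m'+\xi}{10}\Bigr).
\]
Since $m'\le1$, we have $\e^{J_c-m'}+m'/10\le1+(\e^{J_c}-1)$. Also $|1-\nu_v(M)|+\sum_{c\in M}|\nu_v(c)|\le1+\varepsilon$ and $\e^\xi|\nu_v(c)|\le\rho$. Hence, by Lemma~\ref{lem:mart},
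\[
K\le1+\varepsilon+\sum_{c\in M}(2p_2\xi+m_c+\eta_2).
\]
By~\eqref{eq:ratio}, $B(\Phi')\le\exp\bigl(\sum_{c\in M}(\eta_2/8-m_c)\bigr)B(\Phi)$. The terms $m_c$ cancel in the exponent, and Lemma~\ref{lem:num}(2) and (4) give
\[
\frac{KB(\Phi')}{B(\Phi)}\le\exp\Bigl(\varepsilon+|M|\bigl(2p_2\xi+\tfrac98\eta_2\bigr)\Bigr)\le\exp\bigl(32\beta|M|p_2^{s_2-1}\bigr)=\exp(0.032|M|G).
\]
As $|M|G\le(q-1)p_2\le2$, the right side is at most $1+\frac12|M|G$. Therefore $|Z(\Phi)|\le B(\Phi)$.

\smallskip\noindent\emph{Case 4: all atoms are light.} Pick a shortened atom $a$. By Lemma~\ref{lem:del} and (P),
\[
|Z(\Phi)|\le\Bigl(1+\frac{w(a)}{10}\Bigr)B(\Phi-a)=\Bigl(1+\frac{w(a)}{10}\Bigr)\e^{-w(a)}B(\Phi)\le B(\Phi).\qedhere
\]
\end{proof}

\section{Application to hypergraph colorings}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ be the instance in which every vertex is free with base $\nu$ and all atoms are present. Suppose that $z$ and the multipliers satisfy $\nu(c)\alpha_{v,c}=\lambda_{v,c}/\sum_{c'}\lambda_{v,c'}$ for all $v,c$, with nonzero denominators. Then $\mu_v(0)=0$ and
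\[
\Zco_H(\boldsymbol\lambda)=Z(\Phi)\prod_{v\in V}\sum_{c\in[q]}\lambda_{v,c}.
\]
By Theorem~\ref{thm:framework}, it suffices to make such a choice satisfying Condition~\ref{cond}.

(1) Take $z=\lambda_0/(q-1+\lambda_0)$, $s=\lceil k/2\rceil$ and $p=1/(Q+1)$. Then $p_1\le p$ because $\lambda_0\le R$, and $p_2\le p$ because $q\ge Q+2$. Since $Q\ge10^{5/s}\ge1+2/s$, we have $\rho\le1/2$. Also $p/\kappa\le p/(1-p)=1/Q$, so $10^5\Delta p^s\le\kappa^s$. This verifies items (1)--(3) of the condition.

Write $\lambda_{v,1}=\lambda_0(1+t_{v,1})$ and $\lambda_{v,c}=1+t_{v,c}$ for $c\ge2$, with all $|t_{v,c}|\le1/(11k)$. Put $\bar t_v=\sum_c\nu(c)t_{v,c}$ and $\alpha_{v,c}=(1+t_{v,c})/(1+\bar t_v)$. Then $\sum_c\lambda_{v,c}=(q-1+\lambda_0)(1+\bar t_v)\ne0$, and
\[
|\alpha_{v,c}-1|\le\frac2{11k-1}\le\frac1{5k}.
\]
For the sector, take $\lambda_0=|\lambda|$.

(2) Take $z=\lambda/(q-1+\lambda)$ and $\alpha_{v,c}=1$. Let $s$ be the largest integer with $s\le\lceil k/2\rceil$ and $2.5^s\le10^5\Delta$, and let $p=(10^5\Delta)^{-1/s}$. Then $p\le\min\{0.4,10^{-5/s}\}$, so $\rho\le1/2$. Since $q\ge4$, we have $p_1\le2\cdot10^{-9}/\Delta=2\cdot10^{-4}p^s$. Hence $\kappa^s\ge0.9$, and items (2) and (3) of the condition follow.

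It remains to check $p_2\le p$, for which $(1+p_1)/p\le q-1$ suffices. If $s=\lceil k/2\rceil$, the left side is at most $Q+1\le q-1$. Otherwise $2.5^{s+1}>10^5\Delta$, so $s\ge12$ and $1/p\le2.5^{13/12}<2.7$. The left side is then below $3\le q-1$.
\end{proof}

\section{Tightness}

In this section $s=\lceil k/2\rceil$, $r=\lfloor k/2\rfloor$, $p_1=\lambda/(q-1+\lambda)$ and $p_2=1/(q-1+\lambda)$. Blocks of vertices are used as in the hardness reductions of~\cite{BGGGS,GGW}. Deducing zeros from unstable tree recursions by normal families follows the approach taken for the hard-core model in~\cite{PR19}.

\subsection{Zeros near the real axis}
For a hypergraph $H$ and a vertex $v$, let $f_{H,v}(\lambda)$ be the part of $\Zco_H(\lambda)$ in which $v$ has color $1$, divided by $\Zco_H(\lambda)$.

\begin{lemma}\label{lem:normal}
If $\lambda_0>0$ is not a limit zero, then $|f'_{H,v}(\lambda_0)|$ is bounded over all $k$-uniform $H$ of maximum degree at most $\Delta$ and all $v$ of degree at most $\Delta-2$.
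\end{lemma}
\begin{proof}
Write $f=f_{H,v}$ and $u_c=1-p_c^{k-1}$. Attach $j\le2$ edges at $v$, each with $k-1$ new vertices. This multiplies $\Zco_H$ by $(q-1+\lambda)^{j(k-1)}g_j$, where $g_j=fu_1^j+(1-f)u_2^j$. So on a fixed small disk around $\lambda_0$, the function $f$ is holomorphic, and both $g_1$ and $g_2=(u_1+u_2)g_1-u_1u_2$ are nonzero.

Thus $g_1(u_1+u_2)/(u_1u_2)$ omits $0$ and $1$. It is uniformly bounded at $\lambda_0$, because $f(\lambda_0)\in[0,1]$. By Schottky's theorem, $g_1$ is uniformly bounded on a smaller disk. Choose a circle around $\lambda_0$ in that disk on which $u_1\ne u_2$. On this circle $f=(g_1-u_2)/(u_1-u_2)$ is uniformly bounded, and Cauchy's estimate finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(1) and (2)]
Let $T_0$ consist of a root block of $s$ vertices and no edges. To form $T_{j+1}$, take a new root block $W$ of $s$ vertices and $d_j$ disjoint copies of $T_j$. For each copy, add an edge consisting of its root block and an $r$-subset of $W$. When $k$ is odd, use the $s$ possible subsets as evenly as possible. Each vertex of $W$ then lies in at most $\frac rsd_j+1$ of these edges. Form $H_j$ from $T_j$ by adding one edge consisting of the root block and $r$ new vertices, one of which we call $v$. The maximum degree of $H_j$ is at most $\frac rs\max_id_i+2$.

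For real $\lambda>0$, let $x_j$ and $\tilde x_j$ be the Gibbs probabilities in $T_j$ that the root block is monochromatic in color $1$ and in color $2$, respectively. For a coloring $\sigma$ of $W$, let $n_1(\sigma)$ and $n_2(\sigma)$ count the $d_j$ chosen subsets that are monochromatic in color $1$ and in some other color, respectively. The weight of $\sigma$ is proportional to $\lambda^{|\sigma^{-1}(1)|}(1-x_j)^{n_1}(1-\tilde x_j)^{n_2}$. If $N$ is the sum of these expressions, then
\[
x_{j+1}=\lambda^s(1-x_j)^{d_j}/N,\qquad\tilde x_{j+1}=(1-\tilde x_j)^{d_j}/N .
\]
Put $A_j=d_jx_j/(1-x_j)$ and $\tilde A_j=d_j\tilde x_j/(1-\tilde x_j)$. We have $x_0=p_1^s$. Since $n_1+n_2\le d_j$ and $(1-x_j)^{d_j}\ge\e^{-A_j}$, whenever $x_j\ge\tilde x_j$ we also have
\begin{equation}\label{eq:range}
p_1^s\,\e^{-A_j}\le x_{j+1}\le p_1^s .
\end{equation}
Let $\partial=\lambda\frac d{d\lambda}$, $\phi_j=\partial\log x_j$ and $\psi_j=-\partial\log\tilde x_j$. Then $\phi_0=s(1-p_1)$ and $\psi_0=sp_1$. Differentiating the recursion,
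\begin{equation}\label{eq:der}
\begin{aligned}
\phi_{j+1}&=s-E-(1-\pi_1)A_j\phi_j-\pi_2\tilde A_j\psi_j,\\
\psi_{j+1}&=E-\pi_1A_j\phi_j-(1-\pi_2)\tilde A_j\psi_j .
\end{aligned}
\end{equation}
Here $E\in[0,s]$ is the mean of $|\sigma^{-1}(1)|$, and $\pi_c\in[0,1]$ is the mean of $n_c/d_j$.

In $H_j$, the ratio of the probabilities that $v$ has color $1$ and color $2$ is
\[
\lambda\,\frac{1-x_jp_1^{r-1}}{1-\tilde x_jp_2^{r-1}} .
\]
Applying $\partial\log$ gives $-c_j\phi_j-\tilde c_j\psi_j+O(1)$, where $c_j=x_jp_1^{r-1}/(1-x_jp_1^{r-1})$ and $\tilde c_j=\tilde x_jp_2^{r-1}/(1-\tilde x_jp_2^{r-1})$. In both cases below $\tilde x_j\le x_j\le1/2$, so $f_{H_j,v}(\lambda_0)$ stays away from $0$ and $1$. By Lemma~\ref{lem:normal}, it suffices to make $c_j\phi_j+\tilde c_j\psi_j$ unbounded at $\lambda_0$. We choose the $d_j$ at $\lambda=\lambda_0$ and then keep them fixed.

(1) Here $\lambda_0=1$, so $x_j=\tilde x_j$. Fix $\vartheta>1$, and let $d_j$ be minimal with $A_j\ge\vartheta$. By~\eqref{eq:range}, $A_j\le\vartheta+1/(q^s-1)$, so $x_j\ge q^{-s}\e^{-\vartheta-1/(q^s-1)}$. Since $q^s\e^{1/(q^s-1)}\le q^s+4$,
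\[
d_j\le\vartheta/x_j+1\le\vartheta\e^{\vartheta}(q^s+4)+1\le\e q^s+12
\]
for $\vartheta$ close to $1$. So $H_j$ has maximum degree at most $\Delta$.

By~\eqref{eq:der}, $\tau_j=\phi_j+\psi_j$ satisfies $\tau_0=s$ and $\tau_{j+1}=s-A_j\tau_j$. Thus $\tau_1<0$, and whenever $\tau_j<0$,
\[
\tau_{j+2}=s(1-A_{j+1})+A_{j+1}A_j\tau_j\le\vartheta^2\tau_j .
\]
Hence $\tau_j$ is unbounded, while $c_j=\tilde c_j$ is bounded below.

(2) Here $\lambda_0=2(q-1)(10^6/\Delta)^{1/s}$. We have $\lambda_0^s\ge10^{11}$, $\lambda_0\le q-1$ and $p_1^s\ge10^6/\Delta$. Let $d_j$ be minimal with $A_j\ge10$. Inductively,~\eqref{eq:range} gives
\[
A_j\le11,\qquad\e^{-11}p_1^s\le x_j\le\tfrac12,\qquad\tilde x_j/x_j\le\lambda_0^{-s}\e^{11}\le\tfrac1{100}.
\]
So $\tilde A_j\le0.11$, and $d_j\le10\e^{11}p_1^{-s}+1\le\Delta-2$.

Given the rest of $W$, a vertex of $W$ has color $1$ with probability at most $\lambda_0/(\lambda_0+(q-1)\e^{-0.11})\le0.53$. Hence $\pi_1\le0.53$. Suppose that $|\phi_j|\ge s/2$ and $|\psi_j|\le10|\phi_j|$, as is true for $j=0$. Then~\eqref{eq:der} yields
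\[
|\phi_{j+1}|\ge(4.7-1.1-2)|\phi_j|=1.6|\phi_j|,\qquad|\psi_{j+1}|\le(2+11+1.1)|\phi_j|\le10|\phi_{j+1}| .
\]
So $|\phi_j|\to\infty$. As $\tilde c_j\le c_j/100$ and $c_j$ is bounded below, the proof is complete.
\end{proof}

\subsection{Zeros away from the real axis}
Zeros at the scale $\log\Delta/\Delta$ are known for hypergraph independence polynomials~\cite{GMPST,Zhang}. For colorings we use sunflowers.

\begin{proof}[Proof of Theorem~\ref{thm:tight}(3)]
Let $H$ consist of $\Delta$ edges that share $k-j$ vertices and are otherwise disjoint, where $1\le j\le s-1$. Then
\[
F:=\frac{\Zco_H(\lambda)}{(q-1+\lambda)^{|V|}}=1-p_1^{k-j}\bigl(1-(1-p_1^j)^\Delta\bigr)-(q-1)p_2^{k-j}\bigl(1-(1-p_2^j)^\Delta\bigr).
\]
Take $(j,\ell)=(s-1,1)$ for the first claim and $(j,\ell)=(1,yq/\Delta)$ for the second. In both cases $\ell\le1$ for large $q$, and $L=\Delta(\ell/q)^j$ satisfies $L/\log q\to\infty$. Write $\lambda=\ell u$, where $u$ ranges over a fixed small disk $\mathbb D$ centered at $\e^{i\pi/(2j)}$.

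For large $q$ we have $|1-p_2^j|\le1$, and $k-j\ge2$. So uniformly on $\mathbb D$,
\[
F=1+o(1)+p_1^{k-j}(1-p_1^j)^\Delta,\qquad\frac1L\log\bigl|p_1^{k-j}(1-p_1^j)^\Delta\bigr|=-\operatorname{Re}u^j+o(1).
\]
Thus $L^{-1}\log|F|$ is uniformly bounded above, and it tends to $\max\{0,-\operatorname{Re}u^j\}$ wherever $\operatorname{Re}u^j\ne0$.

Suppose $F$ had no zero in $\mathbb D$ for infinitely many $q$. Harnack's theorem would give a harmonic limit that vanishes on one open subset of $\mathbb D$ and is positive on another. This is impossible. Since $\mathbb D$ can be taken arbitrarily small, both claims follow.
\end{proof}

\appendix
\section{Central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $M$ be a large absolute integer and take $C\ge10^5M$. Apply Sections~\ref{sec:framework} and~\ref{sec:app} with $M\Delta$ as the degree bound, $s=\lceil k/2\rceil$, $\lambda_0=1$ and $\lambda=\e^u$, where $|u|\le1/(12k)$. All implicit constants below are absolute. Let $\Phi$ be the resulting instance, and let $\Theta_v$ be $\Phi$ with $v$ firmly pinned to $1$. The function $K(u)=\log\mathbb E[\e^{uX}]$ is holomorphic, and
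\[
K'(u)=\frac{\e^u}{q-1+\e^u}\sum_{v\in V}\frac{Z(\Theta_v)}{Z(\Phi)} .
\]

The shortened atoms of $\Theta_v$ are light and have level at most $\rho^{k-s-1}$. They can be medium only if $s\le4$, so $\Theta_v$ is clean. The true degree is at most $\Delta$, so their total weight is $O(2^{-k/2}/M)$. By Lemma~\ref{lem:num}(2), the same bound holds for the atoms of $\Phi$ at $v$. Adding the shortened atoms to $\Theta_v^\circ$ one at a time by Lemma~\ref{lem:del}, and then using~\eqref{eq:ratio}, we get $Z(\Theta_v)/Z(\Phi)=1+O(2^{-k/2}/M)$. Therefore
\[
K'(u)=\frac{n\,\e^u}{q-1+\e^u}+O\Bigl(\frac{2^{-k/2}\,n}{Mq}\Bigr)\qquad\text{for }|u|\le\frac1{12k}.
\]
By Cauchy's estimates, for large $M$ the variance $\bar\sigma^2=K''(0)$ is within $n/(4q)$ of $\frac nq(1-\frac1q)$. Moreover, $|K'''(u)|=O(\bar\sigma^2)$ for $|u|\le1/(24k)$.

By symmetry, $\mathbb E X=n/q$. Let $\varphi$ be the characteristic function of $(X-n/q)/\bar\sigma$. For a small absolute constant $c>0$ and $|t|\le c\bar\sigma/k$, Taylor's theorem gives $\log\varphi(t)=-t^2/2+O(|t|^3/\bar\sigma)$, with error term at most $t^2/4$ in modulus. Hence $|\varphi(t)-\e^{-t^2/2}|=O(|t|^3\e^{-t^2/4}/\bar\sigma)$. Esseen's inequality with $T=c\bar\sigma/k$ bounds the Kolmogorov distance by $O(k/\bar\sigma)=O(k\sqrt{q/n})$.
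\end{proof}

\end{document}
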